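\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Xb}{\overline{X}}

\title{On the dynamics of CAT(0) isometries:\\ a proof from one triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Karlsson's theorem on sequences of isometries of a
proper CAT(0) space, including the uniform convergence outside neighborhoods of
the repelling star. It comes down to the fact that two angles of a triangle add
up to at most $\pi$. The triangle is chosen so that both angles can be measured
at points that do not move. The same lines give the $\pi$-convergence theorem of
Papasoglu and Swenson, and a version for spaces that are not proper.
\end{abstract}

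\section{Introduction}

It is classical that a divergent sequence of isometries of hyperbolic space has
a subsequence with one repelling and one attracting point at infinity. Euclidean
translations, in contrast, move no point at infinity at all. Karlsson found a
statement which covers both cases and holds in every proper CAT(0) space. It is
the leading result of \cite{Kar05}, and the one we prove here. We write $\angle$
for the angular metric, $B(\xi,r)$ for its closed balls, and $S(\xi)$ for the
star of $\xi$; the definitions are in subsection~\ref{ssecdef}.

\begin{theorem}[{\cite[Theorem 1]{Kar05}}]\label{main}
Suppose that $g_n$ are isometries of a proper {\rm CAT(0)} space $X$ with
$g_nx_0\to\xi^+\in\partial X$ and $g_n^{-1}x_0\to\xi^-\in\partial X$. If
$\eta\in\Xb$ and $\angle(\xi^-,\eta)>\pi/2$, then
\[
g_n\eta\to B(\xi^+,\pi/2).
\]
This convergence is uniform on the complement of each neighborhood of
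$S(\xi^-)$.
\end{theorem}

Powers of one hyperbolic isometry had been treated earlier by Schroeder
\cite{BGS85} and Ruane \cite{Rua01}; see also Swenson \cite{Swe99}. Karlsson
first proves a contraction property of halfspaces and stars in general metric
spaces. He then shows that the stars of a CAT(0) space are the balls of radius
$\pi/2$ \cite[Lemma 24, Proposition 25]{Kar05}. This second step uses
projections onto rays, semicontinuity of angles in the vertex, an asymptotic
formula for $\angle$, and the flat sector theorem.

Independently, Papasoglu and Swenson \cite[Lemmas 17--19]{PS09} obtained
\emph{$\pi$-convergence} on $\partial X$, in which the two radii are $\theta$
and $\pi-\theta$; see also \cite[Theorem 3.3]{GS13}. That generalization is
theirs, and so is the idea of deriving it from a bound on a sum of two angles.
They measure the angles at auxiliary points of the segment $[x_0,g_nx_0]$, found
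by projecting from the limiting rays. These points move with $n$, and angles are
not continuous in the vertex. Their proof therefore works with comparison angles
toward ideal points, bounds the sum of these by a quadrilateral comparison, and
uses the description of $\angle$ as a monotone limit along a ray.

The simplification offered here is to take the triangle with vertices $x$,
$g_n^{-1}y$ and $z$, where $x$ and $y$ are two \emph{arbitrary, unrelated}
points of $X$. Its angle at $g_n^{-1}y$ is carried by $g_n$ to an angle at $y$,
so
\[
\angle_x(g_n^{-1}y,\,z)+\angle_y(g_nx,\,g_nz)\le\pi .
\]
Neither vertex depends on $n$, so one can pass to the limit. Since $x$ and $y$
are unrelated, one can then take the two suprema which define the angular
metric. None of the tools listed above is needed. The star enters only through
the inclusion $B(\xi,\pi/2)\subset S(\xi)$, for which Lemma~\ref{star} gives a
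direct argument of a few lines. We quote nothing beyond the construction of
$\Xb$ and two basic properties of Alexandrov angles.

Two further precedents should be named. With $x=y$ on a geodesic line from
$\xi^-$ to $z$, this use of a triangle is classical in the theory of dual points
of Hadamard manifolds; compare \cite[Section 1.9]{Ebe96}. Also, the recent
preprint \cite[Lemma 2.3]{RR26} states the $\pi$-convergence inequality for a
fixed boundary point and refers to a short proof in Section~3 of its reference
[Sta26b]. I have not seen that proof, so I cannot compare with it, and it may
overlap with the proof of Lemma~\ref{contract} below.

\section*{Part I\quad General theory}

\section{Angles and stars}

\subsection{Definitions}\label{ssecdef}

Let $X$ be a complete CAT(0) space with base point $x_0$ and visual boundary
$\partial X$, and put $\Xb=X\cup\partial X$. For $p\in X$ and $z\in\Xb$, let
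$c_{p,z}\colon[0,\infty)\to X$ be the unit speed geodesic from $p$ to $z$, kept
constant after it arrives if $z\in X$. In the cone topology, $z_n\to z$ means
that $c_{p,z_n}(t)\to c_{p,z}(t)$ for every $t$. This topology is metrizable and
independent of $p$, isometries of $X$ extend to homeomorphisms of $\Xb$, and
$\Xb$ is compact if $X$ is proper \cite[Chapter II.8]{BH99}. A sequence
\emph{converges to a set} if it eventually stays in each neighborhood of that
set in $\Xb$.

For $z,w\in\Xb\setminus\{p\}$, let $\angle_p(z,w)\in[0,\pi]$ be the Alexandrov
angle between $c_{p,z}$ and $c_{p,w}$. It is invariant under isometries. The two
properties we quote are these:
\begin{itemize}
\item $\angle_p$ satisfies the triangle inequality \cite[I.1.14]{BH99};
\item each angle of a triangle in $X$ is at most its \emph{comparison angle},
the corresponding angle of the Euclidean triangle with the same side lengths
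\cite[II.1.7(4)]{BH99}.
\end{itemize}
For $\xi\in\partial X$ and $z\in\Xb$, set
\[
\angle(\xi,z)=\sup_{p\in X\setminus\{z\}}\angle_p(\xi,z),
\qquad
B(\xi,r)=\{z\in\Xb:\angle(\xi,z)\le r\}.
\]
On $\partial X$ this is the usual angular metric. For $z\in X$ it gives
$\angle(\xi,z)=\pi$, as one sees by taking $p$ on the ray from $z$ to $\xi$.
Thus $B(\xi,r)\subset\partial X$ when $r<\pi$, and every $\eta\in X$ is allowed
in Theorem~\ref{main}.

Karlsson's \emph{halfspaces} and \emph{stars} are
\[
H(V,C)=\{z\in X: d(z,V\cap X)\le d(z,x_0)+C\},
\qquad
S(\xi)=\overline{\bigcup_{C\ge0}\ \bigcap_{V}\overline{H(V,C)}},
\]
where $V$ runs over the open neighborhoods of $\xi$ in $\Xb$, and closures are
taken in $\Xb$.

\subsection{Two lemmas}

The first lemma is textbook material \cite[Chapters II.8 and II.9]{BH99}. We
include the proof to show how little it involves.

\begin{lemma}\label{basic}
Let $p\in X$.
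\begin{enumerate}
\item[\rm(i)] If $x_n,y_n\in X$, $x_n\to\xi\in\partial X$ and $d(x_n,y_n)$ is
bounded, then $y_n\to\xi$.
\item[\rm(ii)] The function $\angle_p$ is continuous on
$(\Xb\setminus\{p\})^2$.
\item[\rm(iii)] If $q\in X\setminus\{p\}$ and $z\in\Xb\setminus\{p,q\}$, then
$\angle_p(q,z)+\angle_q(p,z)\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The comparison angle at $p$ of the triangle $p,x_n,y_n$ tends to $0$. By the
CAT(0) inequality, $d(c_{p,x_n}(t),c_{p,y_n}(t))\to0$ for every $t$.

(ii) If $z_n\to z\ne p$, then $c_{p,z_n}(1)\to c_{p,z}(1)\neq p$, so
$\angle_p(z_n,z)\to0$ by comparison. Now use the triangle inequality for
$\angle_p$.

(iii) For $z\in X$ this holds by comparison. It extends to $z\in\partial X$ by
(ii), since $X$ is dense in $\Xb$.
\end{proof}

\begin{lemma}\label{star}
For every $\xi\in\partial X$ we have $B(\xi,\pi/2)\subset S(\xi)$.
\end{lemma}

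\begin{proof}
Let $\eta\in B(\xi,\pi/2)$ and let $V$ be an open neighborhood of $\xi$. Choose
$v\in V\setminus\{x_0\}$ on the ray from $x_0$ to $\xi$. Then
\[
\angle_v(x_0,\eta)\ \ge\ \angle_v(x_0,\xi)-\angle_v(\xi,\eta)\ \ge\
\pi-\pi/2 .
\]
So for each $z\neq v$ on the ray from $v$ to $\eta$, the triangle $x_0,v,z$ has
comparison angle at least $\pi/2$ at $v$, and hence $d(z,v)\le d(z,x_0)$. This
ray therefore lies in $H(V,0)$, and $\eta\in\overline{H(V,0)}$. As $V$ was
arbitrary, $\eta\in S(\xi)$.
\end{proof}

\section{Dynamics at infinity}

In this section $g_n$ are isometries of $X$ with
$g_n^{\pm1}x_0\to\xi^\pm\in\partial X$.

\subsection{The triangle}

\begin{lemma}\label{contract}
If $z_n\to\eta$ and $g_nz_n\to\zeta$ in $\Xb$, then
$\angle(\xi^-,\eta)+\angle(\xi^+,\zeta)\le\pi$.
\end{lemma}

\begin{proof}
Fix $x\in X\setminus\{\eta\}$ and $y\in X\setminus\{\zeta\}$. By
Lemma~\ref{basic}(i), $g_n^{-1}y\to\xi^-$ and $g_nx\to\xi^+$. For large $n$ we
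have $g_n^{-1}y\ne x$, $z_n\ne x$ and $g_nz_n\ne y$, so the points $x$,
$g_n^{-1}y$, $z_n$ are distinct. Apply Lemma~\ref{basic}(iii) to them, and move
the second angle by $g_n$:
\begin{equation}\label{triangle}
\angle_x(g_n^{-1}y,\,z_n)+\angle_y(g_nx,\,g_nz_n)\le\pi .
\end{equation}
In the limit, Lemma~\ref{basic}(ii) gives
$\angle_x(\xi^-,\eta)+\angle_y(\xi^+,\zeta)\le\pi$. Take the supremum over $x$
and over $y$.
\end{proof}

\subsection{Uniform convergence}

\begin{proposition}\label{uniform}
Let $X$ be proper and $0<\theta<\pi$. If $U^-\supset B(\xi^-,\theta)$ and
$U^+\supset B(\xi^+,\pi-\theta)$ are open in $\Xb$, then
$g_n(\Xb\setminus U^-)\subset U^+$ for all large $n$.
\end{proposition}

\begin{proof}
If not, then for infinitely many $n$ there is $z_n\notin U^-$ with
$g_nz_n\notin U^+$. By compactness, $z_n\to\eta\notin U^-$ and
$g_nz_n\to\zeta\notin U^+$ along a subsequence. Then $\angle(\xi^-,\eta)>\theta$
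and $\angle(\xi^+,\zeta)>\pi-\theta$, contradicting Lemma~\ref{contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{uniform} with $\theta=\pi/2$. For the first assertion,
take $U^-=\Xb\setminus\{\eta\}$. For the second, take $U^-$ to be any open
neighborhood of $S(\xi^-)$, as Lemma~\ref{star} permits.
\end{proof}

Balls of radius less than $\pi$ are the same for the angular metric and the Tits
metric. So Proposition~\ref{uniform}, restricted to $\partial X$, is the
$\pi$-convergence of \cite{PS09} for $0<\theta<\pi$.

\section*{Part II\quad Examples and extensions}

\section{Sharpness and nonproper spaces}

Nothing in this section is needed for Theorem~\ref{main}.

\medskip
\noindent\textbf{Example}\quad
Let $g_n$ be the translation of $\mathbb{R}^2$ by $nv$, where $v\ne0$. The
points $\xi^\pm$ are antipodal and the circle at infinity is fixed pointwise. So
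equality holds in Lemma~\ref{contract} for every constant sequence
$z_n=\eta\in\partial X$, and neither radius in Proposition~\ref{uniform} can be
decreased.

\medskip
Lemma~\ref{contract} does not use properness. In any complete CAT(0) space,
therefore, all accumulation points of $g_n\eta$ lie in $B(\xi^+,\pi/2)$ when
$\angle(\xi^-,\eta)>\pi/2$. There may be no accumulation points, but the
triangle still controls the orbit as seen from any given point.

\begin{proposition}\label{nonproper}
Let $g_n$ be isometries of a complete {\rm CAT(0)} space $X$ with
$g_n^{\pm1}x_0\to\xi^\pm\in\partial X$. Then for all $\eta\in\partial X$ and
$y\in X$,
\[
\limsup_{n\to\infty}\angle_y(\xi^+,g_n\eta)\le\pi-\angle(\xi^-,\eta).
\]
\end{proposition}

\begin{proof}
Fix $x\in X$. Inequality \eqref{triangle} holds with $z_n=\eta$ as soon as
$g_nx\neq y$. Together with the triangle inequality for $\angle_y$, it gives
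\[
\angle_y(\xi^+,g_n\eta)\le\angle_y(\xi^+,g_nx)+\pi-\angle_x(g_n^{-1}y,\eta).
\]
By Lemma~\ref{basic}, the right side tends to $\pi-\angle_x(\xi^-,\eta)$. Take
the infimum over $x$.
\end{proof}

For nonproper spaces, \cite[Theorem 27]{Kar05} phrases the conclusion as
$\limsup\angle(\xi^+,g_n\eta)\le\pi/2$. The angle there has to be read at a
fixed point $y$, as in Proposition~\ref{nonproper}. The next example shows that
the statement fails for the angular metric itself. It also shows that properness
cannot be dropped from Theorem~\ref{main}.

\medskip
\noindent\textbf{Example}\quad
Let $X=\mathbb{H}^2\times\ell^2(\mathbb{Z})$ and $x_0=(o,0)$. Let $h$ be a
hyperbolic translation of $\mathbb{H}^2$ with attracting and repelling points
$\xi^\pm$, let $\sigma$ be the shift $e_k\mapsto e_{k+1}$, and put
$g_n=(h^n,\sigma^n)$. Then $g_n^{\pm1}x_0\to\xi^\pm$. Choose
$a\in\partial\mathbb{H}^2\setminus\{\xi^+,\xi^-\}$, and let $\eta_n$ be the
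endpoint of the ray
\[
t\mapsto\bigl(c_{o,h^na}(t/\sqrt2),\ te_n/\sqrt2\bigr),
\]
so that $\eta_n=g_n\eta_0$. If $L\subset\mathbb{H}^2$ is the line from $\xi^+$
to $h^na$, the flat plane $L\times\mathbb{R}e_n$ contains rays to $\xi^+$ and to
$\eta_n$ which meet at the angle $3\pi/4$. The same holds with $\xi^-$ in place
of $\xi^+$. Hence $\angle(\xi^-,\eta_0)\ge3\pi/4$, and yet
$\angle(\xi^+,g_n\eta_0)\ge3\pi/4$ for all $n$. Moreover, the points
$c_{x_0,\eta_n}(1)$ are at mutual distance at least $1$, so
$\{\eta_n:n\ge0\}$ is closed in $\Xb$. Its complement is a neighborhood of
$B(\xi^+,\pi/2)$ which the sequence $g_n\eta_0$ never enters.

\end{document}
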